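\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of the clique bound for Paley graphs of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv 1\pmod 4$ be a prime and let $q=p^{2s+1}$. Extending work of Hanson and Petridis, Yip proved that a clique in the Paley graph over $\F_q$ has at most
$\min\big(p^s\lceil\sqrt{p/2}\,\rceil,\ \sqrt{q/2}+\frac{p^s+1}{4}+\frac{\sqrt{2p}}{32}p^{s-1}\big)$
vertices. We give a short, self-contained proof of this theorem. The auxiliary polynomial is built from a shortest linear relation among powers $(x-a)^k$, and it is nonzero because the relation cannot be shortened. This replaces the analysis of base-$p$ digits in the original proof. For $s\geq 1$ the argument gives the stronger bound $\sqrt{q/2}$, which confirms a conjecture of Yip.
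\end{abstract}

\maketitle

\section{Introduction}

In this paper $p\equiv 1\pmod 4$ is a prime, $s\geq 0$ is an integer, and $q=p^{2s+1}$. The \emph{Paley graph} $P_q$ has vertex set $\F_q$, with an edge between $a$ and $b$ whenever $a-b$ is a nonzero square. We fix a largest clique $C$ of $P_q$ and write $N=|C|=\omega(P_q)$. The property of $C$ that we use is Euler's criterion, in the form
\begin{equation}\label{euler}
(b-a)^{\frac{q-1}{2}+l}=(b-a)^l \qquad (a,b\in C,\ l\geq 1).
\end{equation}
When $a=b$, both sides are zero.

The classical upper bound for the clique number of a Paley graph is the square root of its order. For square orders it is attained by a subfield \cite{BDR}, so only odd powers of $p$ are of interest. For these, Cohen \cite{Co} proved $\omega(P_q)\gg\log q$, and Bachoc, Matolcsi, and Ruzsa \cite{BMR} lowered the upper bound to $\sqrt q-1$ for many $q$. Hanson and Petridis gained a constant factor over prime fields by Stepanov's method \cite{St}.

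\begin{thm}[\cite{HP}]\label{HP}
If $s=0$, then $N(N-1)\leq\frac{p-1}{2}$.
\end{thm}

Yip extended their argument to all $s$.

\begin{thm}[{\cite[Theorem 1.7]{Y1}}]\label{main}
For every $s\geq 0$,
\begin{equation}\label{bound}
\omega(P_q)\leq\min\bigg(p^s\bigg\lceil\sqrt{\frac p2}\bigg\rceil,\ \sqrt{\frac q2}+\frac{p^s+1}{4}+\frac{\sqrt{2p}}{32}p^{s-1}\bigg).
\end{equation}
\end{thm}

Di Benedetto, Solymosi, and White \cite{DSW} reproved Theorem \ref{HP} by counting the directions determined by a Cartesian product. Yip \cite{Y2} later carried that approach over to $\F_q$. It applies to many more graphs, but its bound for $P_q$ is weaker than \eqref{bound}.

The proofs in \cite{HP,Y1} use a polynomial of the shape
\begin{equation}\label{shape}
\sum_a \lambda_a(x-a)^{\frac{q-1}{2}+k}-\lambda,
\end{equation}
where $a$ runs over $k+1$ points of $C$ and the $\lambda_a$ solve a Vandermonde system. It is shown to be nonzero through the coefficient $\binom{(q-1)/2+k}{k}$, which may vanish modulo $p$ when $s\geq1$. For this reason the proof of Theorem \ref{main} in \cite{Y1} fits $k$ to the base-$p$ digits of $N-1$, in several cases, by Lucas's theorem. It also uses hyper-derivatives, the bound $N\leq\sqrt q$, and the value of $\omega(P_{125})$.

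Our purpose is to prove Theorem \ref{main} without these steps. We choose $k$ so that $p^s$ divides $\frac{q-1}{2}+k$, and work with the $p^s$-th root of \eqref{shape}. This leads to the following statement.

\begin{thm}\label{key}
Let $1\leq n\leq\frac{p-1}{2}$ and $k=\frac{p^s+1}{2}+(n-1)p^s$. If the $N+1$ polynomials $1$ and $(x-a)^k$, $a\in C$, are linearly dependent over $\F_q$, then $nN\leq\frac{p^{s+1}-1}{2}$.
\end{thm}

The hypothesis can be verified by counting monomials. For $s=0$ the count gives Theorem \ref{HP}. For $s\geq 1$ it gives more than \eqref{bound}.

\begin{thm}\label{strong}
If $s\geq1$, then $\omega(P_q)<\sqrt{q/2}$.
\end{thm}

Yip conjectured that $\omega(P_q)\leq\sqrt{q/2}+cp^{s-1}$ for $s\geq 1$ and some absolute constant $c>0$ \cite[Conjecture 1.8]{Y1}. Theorem \ref{strong} confirms this. To our knowledge, Theorem \ref{strong} and the case $s\geq1$ of Theorem \ref{key} are new.

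Several ingredients come from earlier work. The shape \eqref{shape} and the count of its roots are due to Hanson and Petridis, and for $s=0$ our polynomial is theirs. In \cite[Section 4]{Y1}, Yip observed that fewer linear conditions are needed when a power of $p$ divides the exponent, and he left the resulting non-vanishing problem open. That section is the closest precursor of our proof. Passing to a $p$-power root before differentiating is a familiar device, used for example in \cite{Y2}. The shortest-relation argument comes from Artin's proof of the independence of characters \cite{Ar}. What we add is the use of that argument, together with the Frobenius map, to show that the auxiliary polynomial is nonzero.

Section \ref{sec2} contains one lemma on the binomial expansion. Theorems \ref{HP}--\ref{strong} are proved in Section \ref{sec3}, with no appeal to the results cited above. Section \ref{sec4}, which is not needed for these proofs, improves the constant in Theorem \ref{strong}.

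\section{Relations among shifted powers}\label{sec2}

From now on we write
\[
m=p^s,\qquad h=\frac{m+1}{2},
\]
so that $q=pm^2$. All polynomials have coefficients in $\F_q$, and $0^0=1$.

\begin{lem}\label{lower}
Let $A\subseteq\F_q$ and $0\leq v\leq\frac{p-1}{2}$. If the polynomial $\sum_{a\in A}\lambda_a(x-a)^{h+vm}$ is constant, then
\begin{enumerate}
\item[(a)] $\sum_{a\in A}\lambda_a(x-a)^{h+(v-i)m}=0$ for $1\leq i\leq v$;
\item[(b)] $\sum_{a\in A}\lambda_aa^{im}=0$ for $0\leq i\leq v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\leq i\leq v$. If $m>1$, then $h<m$, so the identity $(1+t)^{h+vm}=(1+t)^h(1+t^m)^v$ gives $\binom{h+vm}{im}=\binom vi$ in $\F_q$. If $m=1$, then $\binom{h+vm}{im}=\binom{v+1}{i}$. Both values are nonzero, as $v+1<p$. For (a), replace $x$ by $x+t$ in the given polynomial and take the coefficient of $t^{im}$. For (b), take the coefficient of $x^{h+(v-i)m}$ in the given polynomial.
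\end{proof}

\section{Proof of the Main Result}\label{sec3}

\begin{proof}[Proof of Theorem \ref{key}]
Choose a nontrivial relation that involves as few points of $C$ as possible. Every element of $\F_q$ is an $m$-th power, so we can write it as
\begin{equation}\label{relation}
\sum_{a\in A}c_a^m(x-a)^k=c^m,
\end{equation}
where $A\subseteq C$, $k=h+(n-1)m$, and every $c_a$ is nonzero. Since $(x-a)^k$ is not constant, $|A|\geq2$. Put
\[
D=\frac{pm-1}{2}+n,\qquad f(x)=\sum_{a\in A}c_a(x-a)^D-c.
\]
It suffices to show that $\deg f\leq D-n$, that $(x-b)^n$ divides $f$ for every $b\in C$, and that $f\neq0$, for then $nN\leq D-n=\frac{pm-1}{2}$.

\smallskip
\emph{Degree.} Let $0\leq i<n$. Lemma \ref{lower}(b), applied to \eqref{relation}, gives $\big(\sum_a c_aa^i\big)^m=0$. So the coefficient of $x^{D-i}$ in $f$ is zero, and $\deg f\leq D-n$.

\smallskip
\emph{Roots.} Let $b\in C$ and $0\leq i<n$. We have $m(D-i)=\frac{q-1}{2}+(k-im)$ and $k-im\geq 1$, so \eqref{euler} gives
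\[
\bigg(\sum_{a\in A}c_a(b-a)^{D-i}\bigg)^{m}=\sum_{a\in A}c_a^m(b-a)^{k-im}.
\]
The right side is $c^m$ for $i=0$, by \eqref{relation}, and is $0$ for $1\leq i<n$, by Lemma \ref{lower}(a). Hence the coefficients of $1,t,\ldots,t^{n-1}$ in
\[
f(b+t)=-c+\sum_{i=0}^{D}\binom Di t^i\sum_{a\in A}c_a(b-a)^{D-i}
\]
are all zero. That is, $(x-b)^n$ divides $f$.

\smallskip
\emph{Non-vanishing.} Suppose that $f=0$, and differentiate $n-1$ times. Since $D\equiv\frac{p-1}{2}+n\pmod p$ and $n\leq\frac{p-1}{2}$, none of the factors $D,D-1,\ldots,D-n+2$ is divisible by $p$. As $D-n+1=h+\frac{p-1}{2}m$, we find that
\[
\sum_{a\in A}c_a(x-a)^{h+\frac{p-1}{2}m}
\]
is constant. By Lemma \ref{lower}(a) and $n\leq\frac{p-1}{2}$, it follows that $\sum_a c_a(x-a)^{k+m}$ is constant and that $\sum_a c_a(x-a)^k=0$. Fix $b\in A$. Since $(b-a)^m=(x-a)^m-(x-b)^m$, the polynomial
\[
\sum_{a\in A\setminus\{b\}}c_a(b-a)^m(x-a)^k=\sum_{a\in A}c_a(x-a)^{k+m}-(x-b)^m\sum_{a\in A}c_a(x-a)^k
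\]
is constant. This is a nontrivial relation on $|A|-1$ points, contrary to the choice of \eqref{relation}.
\end{proof}

It remains to choose $n$.

\begin{proof}[Proof of Theorem \ref{HP}]
Every vertex of $P_p$ has $\frac{p-1}{2}$ neighbours, so $n=N-1$ satisfies $1\leq n\leq\frac{p-1}{2}$. Here $k=N-1$, and any $N+1$ polynomials of degree at most $N-1$ are linearly dependent. Now apply Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Take $n=\lfloor\sqrt p\rfloor\geq2$. Then $2n\leq n^2<p\leq n^2+2n\leq 2n^2$, so $\sqrt{p/2}\leq n\leq\frac{p-1}{2}$. The polynomials $1$ and
\begin{equation}\label{factor}
(x-a)^k=(x-a)^h(x^m-a^m)^{n-1}
\end{equation}
lie in the span of the $n(h+1)$ monomials $x^{u+vm}$ with $0\leq u\leq h$ and $0\leq v<n$. If they are linearly dependent, then Theorem \ref{key} gives
\[
N<\frac{pm}{2n}\leq\sqrt{\frac q2}.
\]
Otherwise $N+1\leq n(h+1)=\frac{n(m+3)}{2}$. For $m\geq13$ this is at most $\frac{8}{13}\sqrt q<\sqrt{q/2}$. The only smaller value of $m$ is $5$, where it gives $N\leq7<\sqrt{125/2}$.
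\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s\geq1$, then both expressions in \eqref{bound} are at least $\sqrt{q/2}$, and Theorem \ref{strong} applies. If $s=0$, then Theorem \ref{HP} gives $(N-\frac12)^2<\frac p2$, that is, $N<\sqrt{p/2}+\frac12$. This implies the second bound, and also the first, because $N$ is an integer.
\end{proof}

\section{A refinement of Theorem \ref{strong}}\label{sec4}

The factor $(x-a)^h$ in \eqref{factor} is itself sparse when $s\geq2$. Taking this into account gives the following bound.

\begin{thm}\label{refined}
If $s\geq1$ and $1\leq n\leq\frac{p-1}{2}$, then
\[
\omega(P_q)\leq\max\bigg(n\cdot\frac{p+3}{2}\Big(\frac{p+1}{2}\Big)^{s-1}-1,\ \frac{p^{s+1}-1}{2n}\bigg).
\]
\end{thm}

\begin{proof}
We have
\[
(x-a)^k=(x-a)^{\frac{p+1}{2}}\,(x^m-a^m)^{n-1}\prod_{j=1}^{s-1}\big(x^{p^j}-a^{p^j}\big)^{\frac{p-1}{2}}.
\]
So these polynomials, together with $1$, lie in the span of $R=n\cdot\frac{p+3}{2}\big(\frac{p+1}{2}\big)^{s-1}$ monomials that do not depend on $a$. Either $N+1\leq R$, or Theorem \ref{key} applies.
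\end{proof}

For $q=125$ and $n=2$ the bound is $7$, the exact value of $\omega(P_{125})$ quoted in \cite{Y1}. We finish with two asymptotic consequences.

\begin{cor}
For fixed $s\geq1$ and $p\to\infty$, we have $\omega(P_q)\leq(1+o(1))\sqrt{q/2^{s+1}}$. For fixed $p$ and all sufficiently large $s$, we have $\omega(P_q)\leq\frac{p^{s+1}-1}{p-1}$.
\end{cor}

\begin{proof}
For the first claim, take $n=\big\lceil\sqrt{2^{s-1}p}\,\big\rceil$, which is at most $\frac{p-1}{2}$ for large $p$. Both terms in Theorem \ref{refined} are then $(1+o(1))\sqrt{q/2^{s+1}}$. For the second claim, take $n=\frac{p-1}{2}$. The first term is then $o(p^s)$ as $s\to\infty$, so the second term is eventually the larger.
\end{proof}

\end{document}
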